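\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\dd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\kod}{\tfrac{k}{d}}
\newcommand{\mui}{\mu^{(\infty)}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ges}{\geqslant}
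\newcommand{\les}{\leqslant}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[Gaps between roots of Bernstein-Sato polynomials]
{Arbitrary gaps between roots of Bernstein-Sato polynomials of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The roots supported at the origin of the Bernstein-Sato polynomial of a homogeneous polynomial of degree $d$ have the form $-k/d$. In the cases determined by M.~Saito, the integers $k$ fill an interval, apart from those coming from the projective hypersurface. We show that every finite set of gaps occurs, in any number $n\ges 3$ of variables, for an irreducible projective hypersurface with one singular point. The gaps can be varied while the singular subscheme, the analytic type of the singularity and the Hilbert series of the Jacobian ring stay fixed. The proof rests on a description of the roots below $1-n$, for arbitrary isolated singularities, by forms of low degree satisfying local exactness conditions. We also find a gap for a cubic threefold with weighted homogeneous singularities.
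\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $f\in R:=\C[x_1,\dots,x_n]$ be homogeneous of degree $d$, with $n,d\ges3$. Throughout the paper, the hypersurface $Z\subset\PP^{n-1}$ defined by $f$ has at most isolated singularities. Write $\R_f$ for the set of roots of $b_f(-s)$, where $b_f(s)$ is the Bernstein-Sato polynomial. Let $\R_Z\subset\R_f$ be the union of the corresponding sets for the local equations of $Z$. The elements of
$$\R_f^0:=\R_f\setminus\R_Z\,\subset\,\tfrac1d\,\Z$$
are called the roots {\it supported at the origin}. They are related to the pole order filtration $P$ on the cohomology of the Milnor fiber $\Ff=f^{-1}(1)$. Put $\ee(\al):=e^{2\pi i\al}$ and
$$\mui_k:=\dim\Gr_P^pH^{n-1}(\Ff,\C)_{\ee(-k/d)}\q\q\bigl(p=\bigl[n-\kod\bigr]\bigr),$$
where the subscript indicates a monodromy eigenspace. The relation is the following theorem of M.~Saito.
\msn
{\bf Theorem~1} (\cite[Theorem 2]{bfun}). {\it Let $\kod\notin\R_Z$. If $\mui_k\ne0$, then $\kod\in\R_f^0$. The converse is true when $\kod\notin\R_Z+\Z_{<0}$.}
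\ms
An algorithm for the $\mui_k$ is given in \cite{nwh}. There the support of these numbers is called {\it discretely connected outside} $\R_Z$ if, for some integers $k_{\min},k_{\max}$,
$$\bigl\{k\in\Z\setminus d\,\R_Z\ \big|\ \mui_k\ne0\bigr\}=\bigl([k_{\min},k_{\max}]\cap\Z\bigr)\setminus d\,\R_Z.\leqno(1)$$
Under (1) and some side conditions, $\R_f^0$ is described by the single integer $k_{\max}$, see \cite[Corollary~2]{nwh}. Saito remarks in that paper that he knows no example where (1) fails. The roots are known to form such an unbroken progression for smooth hypersurfaces and for nodal ones (\cite{wh}, \cite[Theorem~1]{JS}). The same holds for plane curves with weighted homogeneous singularities, if no nonzero linear vector field annihilates $f$ (\cite[Corollary~4]{wh}).
\sk
Our main result is that the gaps are in general subject to no restriction.
\msn
{\bf Theorem~2.} {\it For any $n\ges3$ and $N\ges1$, there are integers $j_0,d_0$ with the following property. For every $d\ges d_0$ and every subset $G\subset\{1,\dots,N\}$, there is an irreducible homogeneous polynomial $f$ of degree $d$ in $n$ variables such that $Z$ has exactly one singular point and
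$$\R_f=\R_Z\,\cup\,\bigl\{\kod\ \big|\ k\in[n,k_{\max}]\cap\Z,\ \ k_{\max}-k\notin G\bigr\}.\leqno(2)$$
Here $k_{\max}:=nd-n-j_0$, and $k_{\max}-N-1>(n-1)d>d\max\R_Z$. Moreover, the singular subscheme of $Z$, the analytic type of its singularity and the Hilbert series of $R/(\dd f)$ do not depend on $G$.}
\ms
By Theorem~1, condition (1) fails whenever $G\ne\emptyset$, already for plane curves. We also get $2^N$ different Bernstein-Sato polynomials with the same local data and the same dimensions of the $E_1$-terms of the pole order spectral sequence. A pair of polynomials with the same $\R_Z$ and Hilbert series, but different $\R_f^0$, was found in \cite{ex}.
\sk
The proof uses a criterion that avoids the spectral sequence. Set
$$\om_0:=\textstyle\sum_i(-1)^{i-1}x_i\,\ddd x_1\wedge\cdots\wedge\widehat{\ddd x_i}\wedge\cdots\wedge\ddd x_n.$$
For $g\in R_j$ and $\si:=\frac{j+n}{d}$, we have the multivalued form $g\om_0/f^{\si}$ on $U:=\PP^{n-1}\setminus Z$. Let $A_j\subset R_j$ be the subspace of those $g$ for which, near every singular point of $Z$,
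$$g\om_0/f^{\si}=\ddd(h^{1-\si}\eta)\q\hbox{with $\eta$ a holomorphic $(n-2)$-form},\leqno(3)$$
where $h$ is a local equation of $Z$.
\msn
{\bf Theorem~3.} {\it Let $(n-1)d<k<nd$, and set $j:=nd-n-k$. Then $\mui_k=\dim A_j$. In particular, $\kod\in\R_f$ if and only if $A_j\ne0$.}
\ms
For weighted homogeneous singularities, (3) says that $g$ vanishes on the singular subscheme. The criterion then agrees with \cite[Corollary~3]{wh}; see also \cite{Wa} for the relation between the roots and the Jacobian module. In that case $A_j\ne0$ implies $A_{j+1}\ne0$. In general, (3) does not define an ideal, and it depends on the exponent $\si$. We exploit this dependence by multiplying a fixed local equation by a suitable unit.
\sk
When the degree is large compared with the total Milnor number $\mu_Z$ of $Z$, the remaining roots are easy to find.
\msn
{\bf Proposition~1.} {\it If $d\ges(n+2\mu_Z)(\mu_Z+1)$, then}
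$$\R_f=\R_Z\cup\bigl\{\kod\ \big|\ n\les k\les(n-1)d\bigr\}\cup\bigl\{n-\tfrac{j+n}{d}\ \big|\ 0\les j<d-n,\ A_j\ne0\bigr\}.$$
\sk
The singularities in Theorem~2 are not weighted homogeneous. However, weighted homogeneity does not guarantee (1) either.
\msn
{\bf Proposition~2.} {\it Let $Z\subset\PP^4$ be a cubic threefold whose singularities are five points of type $A_2$. Then $\R_Z=\bigl\{1,\frac{11}{6},\frac{13}{6}\bigr\}$, $\R_f^0=\bigl\{\frac53,\frac73\bigr\}$, and $(1)$ fails at $k=6$.}
\ms
Such threefolds exist by \cite[Theorem~4.13]{Vi}.
\msn
{\bf Remark~1.} The gaps in Theorem~2 lie in $(n-1,n)$. They say nothing about the root $\frac nd$, which is the one relevant to the strong monodromy conjecture. We do not know whether long gaps are possible for weighted homogeneous isolated singularities.
\ms
Section~1 collects known facts and studies the local condition (3). Section~2 contains the proofs of Theorem~3 and Proposition~1, and Section~3 that of Theorem~2. In Section~4 we give a plane curve of degree $52$ with a gap, and prove Proposition~2.
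\bs\bs
\vbox{\centerline{\bf 1. Pole order filtration and local conditions}
\bsn
This section lists the results quoted later, and establishes the basic properties of the local condition (3).}
\msn
{\bf 1.1.~Known facts.} Set $m:=n-1$ and $Y:=\PP^m$. For $k\in\Z$, let $L_k\subset\OO_U(k)$ be the local system generated by the branches of $f^{k/d}$. Multiplication by $f$ identifies $L_{k-d}$ with $L_k$. The space $H^m(U,L_k)$ is identified with $H^m(\Ff,\C)_{\ee(-k/d)}$. Let $W_k\subset H^m(U,L_k)$ be the image of $H^0(Y,\Om_Y^m(k))$, that is, the space of classes of the forms $g\om_0/f^{k/d}$ with $g\in R_{k-n}$. These subspaces give the pole order filtration (see \cite{Di}, \cite{DiSa1}), and
$$\mui_k=\dim W_k/W_{k-d}\,\les\,\mu_k:=\dim\bigl(R/(\dd f)\bigr)_{k-n}.\leqno(1.1.1)$$
\sk
Let $\Sigma\subset Y$ be the singular subscheme, defined by the Jacobian ideal $(\dd f)$. Its length is the total Tjurina number $\tau_Z\les\mu_Z$. Its Hilbert function $H_\Sigma(j)$ equals $0$ for $j<0$, and $\tau_Z$ for $j\ges\tau_Z-1$. Define $\gamma_k$ by $\sum_k\gamma_kt^k=(t+\cdots+t^{d-1})^n$. By \cite[Formula~(3) and Corollary~2]{DiSa2},
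$$\mu_k=\gamma_k+\nu_k\q\hbox{with}\q\nu_k=\tau_Z-H_\Sigma(nd-n-k).\leqno(1.1.2)$$
The number $\al_Z:=\min\R_Z$ is the log canonical threshold of $Z$. We have
$$\R_f\subset(0,n),\q\R_Z\subset(0,n-1),\q\R_f^0\subset\tfrac1d\Z,\q\min\R_f=\min\bigl(\al_Z,\tfrac nd\bigr),\leqno(1.1.3)$$
see \cite[Theorem~0.4]{mic}, \cite[(1.1)]{JS} and \cite[(2.1.1)]{nwh}.
\msn
{\bf 1.2.~The subspaces $K_\la(h)$.} Let $\OO$ be the ring of convergent power series in $m\ges2$ variables, with maximal ideal $\mm$. Let $\Theta$ be the module of vector fields. For $h\in\mm$ with an isolated singularity and a real number $\la>0$, put
$$D_{h,\la}(w):=h\dv w+\la\,w(h)\q(w\in\Theta),\q\q K_\la(h):=D_{h,\la}(\Theta)\subset\OO.$$
If $\OO$ is identified with $\Om^m$ by the coordinate volume form, then $K_\la(h)$ consists of the forms
$$h\,\ddd\eta+\la\,\ddd h\wedge\eta=h^{1-\la}\ddd(h^\la\eta)\q\q(\eta\in\Om^{m-1}).$$
So, at the origin of the chart $x_n=1$, condition (3) with $\si<1$ reads
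$$g|_{x_n=1}\in K_{1-\si}(f|_{x_n=1}).\leqno(1.2.1)$$
For a unit $u$ we have $D_{uh,\la}(w)=u^{1-\la}D_{h,\la}(u^\la w)$. Hence
$$K_{1-\si}(uh)=u^{\si}K_{1-\si}(h).\leqno(1.2.2)$$
\msn
{\bf 1.3.~Lemma.} {\it Let $\mu$ be the Milnor number of $h$, and $e:=2(m+1)\mu$. Then $\mm^e\subset K_\la(h)$ for all $\la>0$. If $h'-h\in\mm^{e+1}$, then $K_\la(h')=K_\la(h)$.}
\msn
{\it Proof.} Let $H''=\Om^m/\ddd h\wedge\ddd\Om^{m-2}$ be the Brieskorn lattice, with $t[\om]=[h\om]$ and $\dd_t^{-1}[\ddd\eta]=[\ddd h\wedge\eta]$. Taking $\eta$ exact shows that $K_\la(h)$ contains $\ddd h\wedge\ddd\Om^{m-2}$. The image of $K_\la(h)$ in $H''$ is $\dd_t^{-1}(\dd_tt+\la)H''$.
\sk
Index the $V$-filtration of the Gauss-Manin system so that $\dd_tt-\beta$ is nilpotent on $\Gr_V^\beta$. Then $V^m\subset H''\subset V^{>0}$, see \cite{Ma}, \cite{ScSt}. The operator $\dd_tt+\la$ is bijective on $V^m$, so the image of $K_\la(h)$ contains $V^{m+1}$.
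\sk
Let $J\supset\mm^\mu$ be the Jacobian ideal of $h$. The relation $[g\,\dd_ih]=\dd_t^{-1}[\dd_ig]$ gives $[J^{l+2}]\subset\dd_t^{-1}[J^l]$ for $l\ges0$. Thus $[J^{2(m+1)}]\subset V^{m+1}$, which proves the first assertion.
\sk
By finite determinacy, $h'$ also has Milnor number $\mu$. So both $K_\la(h)$ and $K_\la(h')$ contain $\mm^e$. They coincide because $D_{h',\la}-D_{h,\la}$ takes values in $\mm^e$.
\msn
{\bf 1.4.~Lemma.} {\it Let $v$ be a new variable, $q\ges2$, and $g_0,\dots,g_{q-2}\in\OO$. Then}
$$\textstyle\sum_ig_iv^i\in K_\la(h+v^q)\iff g_i\in K_{\la+(i+1)/q}(h)\ \hbox{\it for all}\ i.$$
\msn
{\it Proof.} Write $D:=D_{h+v^q,\la}$. For $w\in\Theta$ and $g\in\OO$ we have
$$\aligned D(v^lw)&=v^lD_{h,\la}(w)+v^{l+q}\dv w&&(l\ges0),\\
D(gv^{l+1}\dd_v)&=(l+1)hgv^l+(l+1+\la q)gv^{l+q}&&(l\ges-1).\endaligned\leqno(1.4.1)$$
Fix $i\in[0,q-2]$, and put $\beta:=\frac{i+1}{q}$, $\la':=\la+\beta$. Then (1.4.1) gives
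$$D\bigl(v^iw-\tfrac{\dv w}{q\la'}\,v^{i+1}\dd_v\bigr)=\tfrac{\la}{\la'}\,v^iD_{h,\la'}(w),$$
which proves the implication $\Leftarrow$.
\sk
For the converse, set $c_0:=1$ and $c_{r+1}:=c_r(\beta+r)/(\la'+r)$. Define a linear map from the convergent series in all the variables to $\OO/K_{\la'}(h)$ by
$$\textstyle\pi\bigl(\sum_lg_lv^l\bigr):=\sum_{r\ges0}c_r(-h)^rg_{i+rq}.$$
By Lemma~(1.3), the sum is finite and $\pi$ kills all multiples of a high power of $v$. Clearly $\pi$ kills both expressions in (1.4.1) if $l\not\equiv i$ mod $q$. If $l=i+rq$, it kills the second by the definition of $c_{r+1}$, and sends the first to
$$(-h)^r\bigl((c_r-c_{r+1})h\dv w+\la c_rw(h)\bigr)=(-1)^r\tfrac{\la c_r}{\la'+r}\,D_{h,\la'}(h^rw)\in K_{\la'}(h).$$
So $\pi$ vanishes on $K_\la(h+v^q)$. Since $\pi$ maps $\sum_{l\les q-2}g_lv^l$ to the class of $g_i$, the lemma follows.
\bs\bs
\vbox{\centerline{\bf 2. Roots and locally exact forms}
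\bsn
Here we prove Theorem~3 by computing the orthogonal complement of the pole order filtration, and then deduce Proposition~1.}
\msn
{\bf 2.1.~A twisted de Rham complex.} We combine forms of prescribed pole order with Bott vanishing, as in Griffiths' theory of rational integrals (see \cite[Chapter~6]{Di}). Fix $j\in\Z$ such that
$$\si:=\tfrac{j+n}{d}<1,\q\q\si\notin\Z.\leqno(2.1.1)$$
Put $L:=L_{j+n}$, and consider the analytic sheaves
$$\Cc^i:=\Om_Y^i\bigl(j+n-(m-i)d\bigr)\q\q(0\les i\les m).$$
A section $\eta$ of $\Cc^i$ is viewed as the multivalued form $f^{m-i-\si}\eta$. Locally we then have $\Cc^i=h^{m-i-\si}\Om_Y^i$. The exterior derivative makes $\Cc^\bullet$ a complex, whose restriction to $U$ is the de Rham resolution of $L$.
\msn
{\bf 2.2.~Lemma.} {\it For $z\in Z$, we have $H^i(\Cc^\bullet_z)=0$ if $i<m$. If $z$ is a smooth point of $Z$, then also $H^m(\Cc^\bullet_z)=0$.}
\msn
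{\it Proof.} Since $\si\notin\Z$, each quotient $h^{-r-1}\Cc_z^\bullet/h^{-r}\Cc_z^\bullet$ is isomorphic to $(\Om^\bullet/h\Om^\bullet,\ddd h\wedge)$. The partial derivatives of $h$ form a regular sequence at a singular point, so this complex is exact in degrees $\les m-2$. At a smooth point it is exact in all degrees. Letting $r\to\infty$, we see that
$$H^i(\Cc_z^\bullet)\to H^i\bigl(h^{-\si}\Om^\bullet[h^{-1}]\bigr)=H^i(B\setminus Z,L)$$
is injective for $i<m$, and for all $i$ at a smooth point. Here $B$ is a small ball around $z$, and the equality is the comparison theorem for regular connections \cite{De}.
\sk
Let $F_z$ be the Milnor fiber of $h$. It is a bouquet of $(m-1)$-spheres, and is contractible at a smooth point. On $B\setminus Z$, the local system $L$ is the pull-back by $h$ of a nontrivial local system of rank one on $\C^*$. The Wang sequence therefore gives $H^i(B\setminus Z,L)=0$ for $i\les m-2$, and for all $i$ at a smooth point. It also shows that $H^{m-1}(B\setminus Z,L)\to H^{m-1}(F_z,\C)$ is injective.
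\sk
It remains to consider a closed form $h^{1-\si}\eta\in\Cc_z^{m-1}$. Let $\delta(t)\subset\{h=t\}$, for small $t>0$, be a horizontal family of $(m-1)$-cycles. By Stokes' theorem, $t^{1-\si}\int_{\delta(t)}\eta$ is independent of $t$. It tends to $0$ as $t\to0$, because $\si<1$ and $\int_{\delta(t)}\eta\to0$ by \cite[Lemme~4.5]{Ma}. So all periods of the form on $F_z$ vanish, and its class is zero. This proves Lemma~(2.2).
\msn
{\bf 2.3.~Proposition.} {\it Assume $(2.1.1)$, and set $k':=md-n-j$. Then $W_{k'}$ has codimension $\dim A_j$ in $H^m(U,L_{k'})$.}
\msn
{\it Proof.} Apply hypercohomology to the exact sequence of complexes associated with $U\subset Y\supset Z$. By Lemma~(2.2) we obtain an exact sequence
$$0\to H_c^m(U,L)\to H^m(Y,\Cc^\bullet)\to\textstyle\bigoplus_{z\in{\rm Sing}\,Z}H^m(\Cc_z^\bullet).\leqno(2.3.1)$$
The twist defining $\Cc^i$ is nonzero for all $i$, and negative for $i<m$. By Bott's formula, $H^q(Y,\Cc^i)=0$ unless $q=m$ or $(i,q)=(m,0)$. Since $H^0(Y,\Cc^m)=R_j\,\om_0$, we get a second exact sequence
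$$0\to R_j\to H^m(Y,\Cc^\bullet)\to H^m(Y,\Cc^0).\leqno(2.3.2)$$
By definition, $A_j$ is the kernel of $R_j\to\bigoplus_zH^m(\Cc_z^\bullet)$. So (2.3.1--2) give
$$A_j\cong{\rm Ker}\bigl(H_c^m(U,L)\to H^m(Y,\Cc^0)\bigr).\leqno(2.3.3)$$
\sk
The local systems $L$ and $L_{k'}$ are dual. Hence $H_c^m(U,L)$ is Poincar\'e dual to $H^m(U,L_{k'})$. Also $\Cc^0=\OO_Y(-k')$, so $H^m(Y,\Cc^0)$ is Serre dual to $H^0(Y,\Om_Y^m(k'))$.
\sk
Represent a class in $H_c^m(U,L)$ by a closed $C^\infty$ form $\theta$ with compact support. Its image in $H^m(Y,\Cc^0)$ is the Dolbeault class of the component $\theta^{0,m}$. For $\om\in H^0(Y,\Om_Y^m(k'))$ we have
$$\textstyle\int_U\om\wedge\theta=\int_Y\om\wedge\theta^{0,m}.$$
So the kernel in (2.3.3) is the orthogonal complement of $W_{k'}$, and the proposition follows.
\msn
{\bf 2.4.~Proof of Theorem~3.} Here $0<\si<1$, so both $j$ and $j-d$ satisfy (2.1.1). By Proposition~(2.3), $W_{k-d}$ has codimension $\dim A_j$, and $W_k$ has codimension $\dim A_{j-d}=0$. The first assertion now follows from (1.1.1). The second follows from Theorem~1, since $\kod>n-1>\max\R_Z$.
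\msn
{\bf 2.5.~Proof of Proposition~1.} Write $\mu:=\mu_Z$. The smooth case is classical, so let $\mu\ges1$. The multiplicities of $Z$ are at most $\mu+1$. Hence
$$\al_Z\ges\tfrac{1}{\mu+1}\ges\tfrac{n+2\mu}{d}.$$
By (1.1.3) and Theorem~3, it is enough to show that $\kod\in\R_f$ for $n\les k\les md$.
\sk
Suppose first that $k<n+2\mu$. For $\al<\al_Z$, the function $|f|^{-2\al}$ is integrable on the unit sphere. So, for $0\ne g\in R_e$, the function $|g|^2|f|^{-2\al}$ is integrable near $0$ if and only if $e+n>\al d$. Thus $\kod<1$ is a jumping coefficient of $f$, and it belongs to $\R_f$ by \cite[Theorem~B]{ELSV}.
\sk
Now let $n+2\mu\les k\les md$. In the following sums, $l$ runs over the integers $l<nd$ with $l\equiv k$ mod $d$. Note that $\gamma_l=\mui_l=0$ for $l\ges nd$, by Theorem~1 and (1.1.3). The reduced cohomology of $\Ff$ lies in degrees $m-1$ and $m$. Each eigenspace of $H^\bullet(\Ff,\C)$ for a $d$-th root of unity has Euler characteristic $\chi(U)$. Moreover $(-1)^m\chi(U)$ is smaller by $\mu$ than for a smooth hypersurface of degree $d$. Therefore
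$$\textstyle\sum_l\mui_l=\dim H^m(\Ff,\C)_{\ee(-k/d)}\ges\sum_l\gamma_l-\mu.$$
By (1.1.2), $\nu_l\les\mu$, and $\nu_l=0$ for $l\les md$ because $d-n\ges\tau_Z$. Thus $\sum_l\mu_l\les\sum_l\gamma_l+\mu$. It follows that the nonnegative numbers $\mu_l-\mui_l$ have sum at most $2\mu$, and so
$$\mui_k\ges\gamma_k-2\mu.$$
The sequence $\gamma_k$ is unimodal and symmetric about $nd/2$, and $md\les nd-n-2\mu$. Hence $\gamma_k\ges\gamma_{n+2\mu}=\binom{2\mu+m}{m}>2\mu$. So $\mui_k>0$, and $\kod\in\R_f$ by Theorem~1. This completes the proof of Proposition~1.
\bs\bs
\vbox{\centerline{\bf 3. Construction of gaps}
\bsn
We prove Theorem~2 by reducing (3) to the vanishing of certain Taylor coefficients of $u^\si$, where $u$ is a unit in one variable.}
\msn
{\bf 3.1.~A plane curve germ.} Fix an integer $\ka\ges2$. In $\C\{x,y\}$, put
$$p:=4\ka+6,\q a:=p-2-\ka,\q t:=xy.$$
Let $\psi(t)$ be the Taylor polynomial of degree $\ka$ of $\exp\bigl(\sum_{i\ges1}t^i/i^2\bigr)$. Define
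$$h:=h_0+\varphi\q\hbox{with}\q h_0:=x^p+y^p,\q\varphi:=t^a\psi(t).\leqno(3.1.1)$$
Since $2a=p+2\ka+2$, this is an ordinary $p$-fold point. The choice of $\psi$ gives
$$\rho:=t\varphi'(t)/\varphi(t)\equiv a+\textstyle\sum_{i=1}^\ka t^i/i\mod t^{\ka+1}.\leqno(3.1.2)$$
\sk
Every vector field is a sum of terms
$$x^ky^l(\al\,x\dd_x+\beta\,y\dd_y)\q\q(k,l\ges-1,\ \ \al,\beta\in\C),\leqno(3.1.3)$$
where $\beta=0$ if $k=-1$, and $\al=0$ if $l=-1$. We say that such a term has {\it bidegree} $(k,l)$, {\it degree} $k+l$ and {\it weight} $k-l$. Its divergence is $((k+1)\al+(l+1)\beta)x^ky^l$.
\sk
Fix $\la>0$, and set
$$\xi:=x\dd_x-y\dd_y,\q\iota(w):=\tfrac1p\,w(h_0),\q T(w):=\la p\,w+(\dv w)(x\dd_x+y\dd_y).$$
Then
$$D_{h,\la}=\iota\circ T+D'\q\hbox{with}\q D'(w):=\varphi\dv w+\la\,w(\varphi).\leqno(3.1.4)$$
We will use the following properties.
\skn
(a) The map $\iota$ is $\OO$-linear, has image $J_0:=(x^{p-1},y^{p-1})$, and raises degrees by $p$. It is injective in degrees $\les p-3$, hence in degrees $\les2\ka$.
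\skn
(b) The map $T$ is bijective on the terms of each bidegree $(k,l)$, since its eigenvalues there are among $\la p$ and $\la p+k+l+2$.
\skn
(c) The map $D'$ takes values in $\mm^{2a-1}=\mm^{p+2\ka+1}$. It sends a term of bidegree $(k,l)$ into $J_0$ if $\max(k,l)>\ka$, in particular if $k+l>2\ka$.
\sk
Let $\overline\Theta$ be the quotient of $\Theta$ by the vector fields all of whose terms have degree $>2\ka$. We identify it with the space of polynomial vector fields of degree $\les2\ka$. The component of weight $e$ of $w\in\overline\Theta$ is denoted by $w_e$.
\msn
{\bf 3.2.~Lemma.} {\it Let $w\in\overline\Theta$ satisfy $D'(w)\in J_0$.
\skn
{\rm(i)} We have $w_0=Q(t)\xi$ for a polynomial $Q$.
\skn
{\rm(ii)} If $e\ne0$ and $w_e$ has degree $\les\ka-1$, then $w_e=0$.}
\msn
{\it Proof.} The map $D'$ preserves weights, and $J_0$ is a monomial ideal. So $D'(w_e)\in J_0$ for every $e$. By the symmetry between $x$ and $y$, we may assume $e\ges0$. Write
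$$w_e=x^e\textstyle\sum_lt^l(\al_l\,x\dd_x+\beta_l\,y\dd_y),$$
$$S:=\textstyle\sum_l(\al_l+\beta_l)t^l,\q\q C:=\sum_l\bigl(e\al_l+(l+1)(\al_l+\beta_l)\bigr)t^l.$$
Here $l\ges-1$ and $\al_{-1}=0$; if $e=0$, then also $\beta_{-1}=0$. In particular $C$ is a polynomial. We have $D'(w_e)=x^e\varphi\cdot(C+\la\rho S)$. The monomial $x^et^{a+l}$ lies in $J_0$ exactly when $e+l>\ka$. Therefore
$$C+\la\rho S\in t^{\ka-e+1}\C\{t\}.\leqno(3.2.1)$$
\sk
Let $e=0$, so that $\deg S\les\ka$. If $S\ne0$ has lowest term $ct^l$, then $C+\la\rho S$ has lowest term $(l+1+\la a)ct^l$, contrary to (3.2.1). So $S=0$, which is (i).
\sk
Let $e>0$, and assume that only terms with $e+2l\les\ka-1$ occur. We may suppose $e\les\ka+1$, since otherwise there are no such terms. The coefficient of $t^{-1}$ in (3.2.1) then gives $\beta_{-1}=0$. So $C$ and $S$ are polynomials of degree $\les r:=[(\ka-1-e)/2]$, and we may suppose $r\ges0$.
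\sk
Since $\ka-e\ges2r+1$, the coefficients of $t^{r+1},\dots,t^{2r+1}$ in $\rho S$ vanish. By (3.1.2), these are linear equations for the coefficients of $S$, taken in reverse order, with matrix $\bigl(1/(i+i'+1)\bigr)_{0\les i,i'\les r}$. This is the Hilbert matrix, which is invertible. Hence $S=0$, and then $C=0$ by (3.2.1). As $e\ne0$, all the $\al_l$ and $\beta_l$ vanish. This proves Lemma~(3.2).
\msn
{\bf 3.3.~Proposition.} {\it Let $h$ be as in $(3.1.1)$, $\la>0$, and $c=\sum_ec_ex^e\in\C\{x\}$ with $c_0=1$.
\skn
{\rm(i)} The polynomial $\bigl(\sum_{e\les\ka}c_ex^e\bigr)(x^p-y^p)$ belongs to $c\,K_\la(h)$.
\skn
{\rm(ii)} If $c_e\ne0$ for all $e<\ka$, then $c\,K_\la(h)$ contains no nonzero polynomial of degree $\les p+\ka-2$.}
\msn
{\it Proof.} We first show that
$$J_0\cap\mm^{p+2\ka+1}\subset K_\la(h).\leqno(3.3.1)$$
By (a) and (b), a homogeneous element of the left-hand side is $\iota T(w)$ with $w$ homogeneous of degree $>2\ka$. Modulo $K_\la(h)$ it equals $-D'(w)$, which has higher order and lies in $J_0$ by (c). Since $K_\la(h)$ contains a power of $\mm$, we get (3.3.1) by decreasing induction on the degree.
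\sk
We have $D_{h,\la}(\xi)=\la p(x^p-y^p)$. For $e>\ka$, the vector field $w:=T^{-1}(x^e\xi)$ has bidegree $(e,0)$. So $D'(w)\in K_\la(h)$ by (c) and (3.3.1), and hence $x^e(x^p-y^p)=\iota T(w)\in K_\la(h)$. Using Lemma~(1.3), we conclude that $K_\la(h)$ contains $(1+x^{\ka+1}\C\{x\})(x^p-y^p)$. This gives (i).
\sk
For (ii), suppose that $g=c\,D_{h,\la}(w)$ is a nonzero polynomial of degree $\les p+\ka-2$. By (3.1.4) and (c),
$$g\equiv\iota(c\,T(w))\mod\mm^{p+2\ka+1}.$$
Hence $g=\iota(v)$ for a nonzero polynomial vector field $v$ of degree $\les\ka-2$. By (a),
$$v=c\,w'\ \hbox{ in }\overline\Theta,\q\hbox{where}\q w':=T(w).$$
Moreover $D'(w)=c^{-1}g-\iota T(w)\in J_0$. By (c), Lemma~(3.2) applies to the class of $w$ in $\overline\Theta$. Its two conclusions hold also for $w'$, by (b) and the equality $T(Q(t)\xi)=\la p\,Q(t)\xi$.
\sk
Multiplication by $x$ raises the weight by one. So $v$ and $w'$ have the same nonzero component of lowest weight. This component has degree $\les\ka-2$, so its weight is $0$ by Lemma~(3.2)(ii). Thus
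$$v_0=w'_0=Q(t)\xi\ne0,\q\q e_0:=\ka-1-2\deg Q\ges1.$$
Let $1\les e\les e_0$, and assume inductively that $w'_1=\cdots=w'_{e-1}=0$. Then
$$v_e=w'_e+c_ex^eQ(t)\xi.$$
So $w'_e$ has degree $\les\ka-1$, and vanishes by Lemma~(3.2)(ii). For $e=e_0$ we find that $v_{e_0}=c_{e_0}x^{e_0}Q(t)\xi$ has degree exactly $\ka-1$. This contradicts $\deg v\les\ka-2$, and completes the proof of Proposition~(3.3).
\ms
The next lemma provides the unit.
\msn
{\bf 3.4.~Lemma.} {\it Let $r\ges1$ and $\ka=4r^2$. Let $I,I'$ be disjoint finite sets of positive real numbers with $|I|\les r$. There is a polynomial $\ell\in x\C[x]$ such that the coefficients of $\exp(\si\ell)=\sum_ec_e(\si)x^e$ satisfy}
$$\aligned c_e(\si)&=0\q\hbox{\it for}\ \ \si\in I,\ \ \ka-r<e\les\ka,\\ c_e(\si)&\ne0\q\hbox{\it for}\ \ \si\in I',\ \ 0\les e\les\ka.\endaligned$$
\msn
{\it Proof.} Put $M:=2r^2$. To a polynomial $\Lambda(s)=\sum_{i<M}\ell_is^i/i!$ we attach
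$$\ell:=x+\textstyle\sum_{i<M}\ell_ix^{\ka-i}.$$
Since $2(\ka-M+1)>\ka$, we have $\exp(\si\ell)\equiv\exp(\si x)\bigl(1+\si\sum_i\ell_ix^{\ka-i}\bigr)$ modulo $x^{\ka+1}$. This means that
$$c_{\ka-b}(\si)=\frac{\si^{\ka-b}}{(\ka-b)!}+\si\Lambda^{(b)}(\si)\q\q(0\les b\les\ka).$$
The required equalities prescribe $\Lambda^{(b)}(\si)$ for $b<r$ and $\si\in I$. By Hermite interpolation, their solutions form a nonempty affine space. Its vector space of directions consists of the multiples of degree $<M$ of
$$\Pi(s):=\textstyle\prod_{\si\in I}(s-\si)^r,\q\q\deg\Pi\les r^2.$$
It suffices to check that, for $\si\in I'$, no $c_{\ka-b}(\si)$ vanishes identically on this affine space. For $b\ges M$ it is a nonzero constant. For $b<M$ it is nonconstant: use the direction $\Pi\cdot(s-\si)^b$ if $b<r^2$, and the direction $\Pi\cdot s^{b-\deg\Pi}$ if $b\ges r^2$. The lemma follows.
\msn
{\bf 3.5.~Proof of Theorem~2.} Put $r:=N+2$ and $\ka:=4r^2$, and take $p$, $h$ as in (3.1). Set
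$$q:=p+\ka,\q\q\widetilde h:=h(x_1,x_2)+x_3^q+\cdots+x_m^q,$$
so that $\widetilde h=h$ if $n=3$. The Milnor number of $\widetilde h$ is $\mu=(p-1)^2(q-1)^{n-3}$. Define
$$j_0:=q-r,\q\q d_0:=(n+2\mu)(\mu+1).$$
Let $d\ges d_0$ and $G\subset\{1,\dots,N\}$. Note that $d>2n\mu$ and $d>q+n$. With $\si_j:=\frac{j+n}{d}$, put
$$I:=\{\si_j\mid j_0\les j<q,\ \ j-j_0\notin G\},\q\q I':=\{\si_j\mid0\les j<q\}\setminus I.$$
Since $q-1-j_0=N+1\notin G$, every $j$ with $\si_j\in I'$ satisfies $j\les q-2$. Take $\ell$ as in Lemma~(3.4), and set $u:=\exp\ell(x_1)$.
\sk
Let $\Phi$ be the Taylor polynomial of degree $2n\mu$ of $u\widetilde h$. Define
$$f:=x_n^d\,\Phi(x_1/x_n,\dots,x_m/x_n)+a_1x_1^d+\cdots+a_mx_m^d$$
with general $a_i\in\C$. By Bertini's theorem, the only singular point of $Z$ is the origin of the chart $x_n=1$. There we have
$$f|_{x_n=1}-u\widetilde h\in\mm^{2n\mu+1}.\leqno(3.5.1)$$
By finite determinacy, the germ of $Z$ is isomorphic to $\{\widetilde h=0\}$. By Nakayama's lemma, $\Sigma$ is defined by the ideal $(\widetilde h,\dd\widetilde h)$. So these data do not depend on $G$, and neither does the Hilbert series, by (1.1.2).
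\sk
If $n\ges4$, then $Z$ is irreducible because its singularity is isolated. If $n=3$ and $Z=Z_1\cup Z_2$, then $Z_1$ and $Z_2$ meet only at the origin. This gives $\mu\ges2Z_1{\cdot}Z_2-1\ges2d-3$, which is false. So $f$ is irreducible.
\sk
Let $0\les j<d-n$. By (1.2.1--2), (3.5.1) and Lemma~(1.3), $A_j$ is identified with the space of polynomials of degree $\les j$ in $u^{\si_j}K_{1-\si_j}(\widetilde h)$. We apply Proposition~(3.3) with $c=u^{\si_j}$. By part (i) and Lemma~(1.4), the subspace $u^{\si_j}K_{1-\si_j}(\widetilde h)$ contains the nonzero polynomial
$$\bigl(\textstyle\sum_{e\les\ka}c_e(\si_j)x_1^e\bigr)(x_1^p-x_2^p).$$
Its degree is at most $q$ in all cases, and at most $j_0$ if $\si_j\in I$. Hence $A_j\ne0$ if $j\ges q$ or $\si_j\in I$.
\sk
Now let $\si_j\in I'$ and $g\in A_j$, so that $\deg g\les q-2$. Expand $g$ in the monomials of $x_3,\dots,x_m$. Apply Lemma~(1.4) to $u^{-\si_j}g$, once for each of these variables. It shows that every coefficient of the expansion lies in $u^{\si_j}K_\la(h)$ for some $\la>0$. The coefficients are polynomials in $x_1,x_2$ of degree $\les p+\ka-2$, so they vanish by Proposition~(3.3)(ii). Thus $A_j=0$.
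\sk
We have shown that, for $0\les j<d-n$,
$$A_j\ne0\iff j-j_0\in\N\setminus G.$$
For $k=nd-n-j$ we have $k_{\max}-k=j-j_0$. So (2) follows from Proposition~1. Finally, $j_0+N+1=q-1<d-n$ gives $k_{\max}-N-1>(n-1)d$. This completes the proof of Theorem~2.
\bs\bs
\vbox{\centerline{\bf 4. Examples}
\bsn
We end with two examples of moderate degree, the second of which proves Proposition~2.}
\msn
{\bf 4.1.~Example.} Let $h$ be as in (3.1) with $\ka=4$, so that $p=22$ and $\deg h=40$. Let $f$ be the homogenization of
$$F:=(1+x)^2h+a_1x^{52}+a_2y^{52}$$
with general $a_1,a_2$. Here $n=3$ and $d=52$, and the origin is the only singular point of $Z$.
\sk
Both $F$ and $(1+x)^2h$ have initial form $h_0$, and $\mm^{41}\subset J_0$. The induction used for (3.3.1) shows that $K_\la$ contains $\mm^{41}$ for both germs. They differ by an element of $\mm^{52}$, so (1.2.2) gives
$$K_{1-\si}(F)=(1+x)^{2\si}K_{1-\si}(h)\q\q\bigl(\si=\tfrac{j+3}{52},\ \ 0\les j\les48\bigr).$$
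For $j=23$ we have $(1+x)^{2\si}=1+x$. For the other values of $j$, all Taylor coefficients of $(1+x)^{2\si}$ are nonzero. By Proposition~(3.3), $A_j\ne0$ for $j=23$ and for $j\ges26$, while $A_j=0$ for $j\les22$ and $j=24$. Theorem~3 then gives
$$\max\R_f=\tfrac{130}{52},\q\q\tfrac{129}{52}\notin\R_f,\q\q\tfrac{105}{52},\tfrac{106}{52},\dots,\tfrac{127}{52}\in\R_f^0.$$
\msn
{\bf 4.2.~Proof of Proposition~2.} Here $n=5$, $d=3$ and $\tau_Z=10$. A threefold singularity of type $A_2$ is weighted homogeneous with spectral numbers $\frac{11}{6},\frac{13}{6}$, which gives $\R_Z$. We use two known facts about hypersurfaces with weighted homogeneous isolated singularities:
$$\mui_k=\mu_k-\nu_{k+d}\q\hbox{if}\ \ \kod\notin\R_Z,\leqno(4.2.1)$$
$$\nu_{k+d}=0\q\hbox{if $\kod$ is smaller than all local spectral numbers}.\leqno(4.2.2)$$
See \cite[Theorem~2 and (9)]{wh} for the first, and \cite[Theorem~3.3]{JS} for the second.
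\sk
By (4.2.2), $\nu_k=0$ for $k\les8$. By (1.1.2), $\nu_9=10-H_\Sigma(1)\ges5$, $\nu_{10}=9$, and $\nu_k=10$ for $k\ges11$. Since $\mui_6=5-\nu_9$ is nonnegative, we get $\nu_9=5$. Hence
$$\begin{array}{rcccccccc}
k:&5&6&7&8&9&10&11&\cdots\\
\gamma_k:&1&5&10&10&5&1&0&\cdots\\
\nu_k:&0&0&0&0&5&9&10&\cdots\\
\mu_k:&1&5&10&10&10&10&10&\cdots\\
\mui_k:&1&0&1&0&0&0&0&\cdots\end{array}$$
No positive multiple of $\frac13$ lies in $\R_Z+\Z_{<0}$. So Theorem~1 gives $\R_f^0=\bigl\{\frac53,\frac73\bigr\}$. As $2\notin\R_Z$, condition (1) fails at $k=6$. This completes the proof of Proposition~2.

\end{document}
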